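\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title[Cogrowth and Amenability beyond the Klawe Condition]
{On Cogrowth, Amenability and Kesten's Theorem for Semigroups
beyond the Klawe Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Kambites proved that maximal global cogrowth implies left amenability
for finitely generated left reversible monoids satisfying the Klawe condition.
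We determine exactly when this implication holds: a semigroup of maximal global
cogrowth is left amenable if and only if its generators satisfy an averaged form
of the Klawe condition. We also prove both implications of Kesten's Theorem, for
a suitably normalised operator, in every left reversible semigroup whose left
Markov operator is defined on $\ell_2$. For all such semigroups maximal global
cogrowth implies left amenability. Finally, we construct a finitely generated,
right cancellative, left reversible monoid which has maximal \emph{local}
cogrowth and is not left amenable. This answers a question and disproves a
conjecture of Gray and Kambites, and shows that two of their criteria for
amenability need an additional hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kesten \cite{Kesten}, amenability of a finitely generated group
can be read off from a single symmetric random walk: the group is amenable
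exactly when the Markov operator has spectral radius $1$, or equivalently when
the return probabilities decay subexponentially. For semigroups with a one-sided
cancellation law and a one-sided identity, Day \cite{Day64} obtained criteria in
terms of operators and Gerl \cite{Gerl} one in terms of convolution powers. More
recent extensions concern non-symmetric walks on groups \cite{DS} and graph
extensions of Markov maps \cite{JRS}. When cancellation fails there is a new
difficulty. A random walk may stay concentrated merely because multiplication
collapses elements together, and it is unclear what concentration then says about
invariant means.

Gray and Kambites \cite{GK} approached this problem through the \emph{local} and
\emph{global cogrowth} of a finitely generated semigroup $S$.\footnote{All
references to statements in \cite{GK} are to the arXiv version of June 2017.}
They proved that maximal global cogrowth implies left amenability provided that
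$S$ is left reversible and $S^1$ satisfies the \emph{Klawe condition}, a weak form
of left cancellativity \cite[Theorem~6.12]{GK}. They asked whether left
reversibility alone is enough \cite[Question~6.17]{GK}. They also extended one
direction of Kesten's Theorem: if $S$ is left amenable and its left Markov
operator is defined on $\ell_2(S^1)$, then that operator has spectral radius at
least $1$ \cite[Theorem~6.1]{GK}. We know of no later improvement of these results.
In this paper we strengthen both theorems and answer the question. Our criteria
apply to arbitrary generating probability measures, so they do not require finite
generation.

We begin by attaching to each element $s$ of a left reversible semigroup a
\emph{degree} $d(s)\in\{1,2,\dots,\infty\}$. The Klawe condition says that every
degree is $1$, while every degree is finite as soon as the left Markov operator is
defined. The degree is multiplicative (Proposition~\ref{prop_mult}), and this leads
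to a version of Kesten's Theorem, with both implications, for all left reversible
semigroups with finite degrees (Theorem~\ref{thm_kesten}). For a finite choice of
generators $X$ it says that $S$ is left amenable if and only if the left Markov
operator of the maximum right cancellative quotient has spectral radius exactly
\[
\frac{1}{|X|}\sum_{x\in X}\sqrt{d(\ol{x})}
\]
(Corollary~\ref{cor_markov}). It also shows that maximal global cogrowth implies
left amenability throughout this class (Corollary~\ref{cor_finite}). The class
contains monoids of maximal global cogrowth to which none of the criteria of
\cite{GK} applies (Example~\ref{ex_heis}).

For arbitrary semigroups we replace the Klawe condition by an averaged version. In
the presence of maximal global cogrowth this version is \emph{necessary and
sufficient} for left amenability, and it need only be checked on generators
(Theorem~\ref{thm_exact}). One consequence is that the left reversibility
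hypothesis of \cite[Theorem~6.12]{GK} is redundant (Corollary~\ref{cor_klawe}).

Some substitute for the Klawe condition is, however, indispensable. We construct a
finitely generated, right cancellative, left reversible monoid which has maximal
local cogrowth, and hence maximal global cogrowth, but which does not even satisfy
the left F\o lner condition (Theorem~\ref{thm_counter}). Thus
\cite[Question~6.17]{GK} has a negative answer, and the proposed extension of Gerl's
theorem to left reversible semigroups \cite[Conjecture~6.9]{GK} is false. The monoid
also contradicts \cite[Theorems~6.5 and~6.7]{GK}, the second of which asserts that
maximal local cogrowth and left reversibility imply left amenability.
Remark~\ref{rem_gap} identifies the step which fails in their proofs.

\section{Preliminaries}

In this section we set up notation and state the known results that we use.

Let $S$ be a semigroup, and let $S^1$ be $S$ with an identity adjoined if it has
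none. We write convolution in $\ell_1(S^1)$ as juxtaposition and identify elements
with point masses, so that $(sf)(z)=\sum_{sx=z}f(x)$. Recall that
$\|fg\|_1\le\|f\|_1\|g\|_1$. We write $\mathbb{R}S$ for the finitely supported real
functions on $S$, and $\Prob(S)$ for the probability measures among them. A
\emph{fibre} of $s$ is a non-empty set of the form $\{x\in S^1\mid sx=z\}$.

The semigroup $S$ is \emph{left amenable} if $\ell_\infty(S)$ has a left invariant
mean. By \emph{Day's criterion} \cite{Day57}, this holds if and only if for every
finite $H\subseteq S$ and $\epsilon>0$ there is $\nu\in\Prob(S)$ with
\begin{equation}\label{eq_day}
\|s\nu-\nu\|_1<\epsilon\qquad\text{for all }s\in H.
\end{equation}
Since $\|st\nu-\nu\|_1\le\|s\nu-\nu\|_1+\|t\nu-\nu\|_1$, it is enough to take $H$
inside a given generating set. We may also allow $\nu$ to be any probability
measure in $\ell_1(S^1)$, since we can truncate it, renormalise, and multiply on
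the right by an element of $S$. In particular $S$ is left amenable if and only if
$S^1$ is, and left amenability passes to quotients.

We call $S$ \emph{left reversible} if $sS\cap tS\ne\emptyset$ for all $s,t\in S$.
Every left amenable semigroup is left reversible. If $S$ is left reversible then so
is $S^1$, and the relation
\[
x\cong y\iff xt=yt\text{ for some }t\in S
\]
is a congruence on $S^1$. We write $[x]$ for the class of $x$ and $T(S)$ for the
quotient. This is a right cancellative, left reversible monoid, and it is left
amenable if and only if $S$ is; see \cite[Propositions~1.23--1.25]{Paterson} for
these facts. By merging equivalent pairs one at a time, one sees that for every
finite $F\subseteq S^1$ there is a single $t\in S$ such that
\begin{equation}\label{eq_merge}
xt=yt\iff x\cong y\qquad\text{for all }x,y\in F.
\end{equation}

The \emph{left F\o lner condition} asks that for each finite $H\subseteq S$ and
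$\epsilon>0$ there be a non-empty finite $F\subseteq S$ with
$|sF\setminus F|\le\epsilon|F|$ for all $s\in H$. It is necessary for left
amenability \cite[Proposition~4.9]{Paterson}. The \emph{left strong F\o lner
condition} asks instead for $|F\setminus sF|\le\epsilon|F|$. The \emph{Klawe
condition} says that whenever $sx=sy$ in $S$, there is $t\in S$ with $xt=yt$. A left
amenable semigroup satisfies the left strong F\o lner condition if and only if it
satisfies the Klawe condition (\cite[Theorem~2.2]{Klawe}, in the formulation of
\cite[Section~2.4]{GKgeom}).

A \emph{generating measure} for $S$ is a probability measure $\mu\in\ell_1(S^1)$
whose support generates $S^1$ as a monoid. A semigroup which has one is countable. A
\emph{finite choice of generators} is a finite alphabet $X$ together with a
surjective morphism $w\mapsto\ol{w}$ from $X^+$ (or $X^*$, for a monoid) to $S$. It
gives the generating measure $\mu_X=|X|^{-1}\sum_{x\in X}\ol{x}$.

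\begin{definition}
For a generating measure $\mu$, put
\[
\rho(\mu)=\limsup_{n\to\infty}\|\mu^n\|_\infty^{1/n}.
\]
We say that $S$ has \emph{maximal global cogrowth} with respect to $\mu$ if
$\rho(\mu)=1$, and \emph{maximal local cogrowth} at $s$ if
$\limsup_{n}\mu^n(s)^{1/n}=1$.
\end{definition}

The local property implies the global one. Also, $\rho$ cannot decrease when $\mu$
is replaced by its image in a quotient.

\begin{remark}
For $\mu=\mu_X$ these are the notions of \cite{GK}. Indeed, $|X|^n\mu^n(s)$ counts the
words of length $n$ representing $s$. The global cogrowth rate is
$|X|\limsup_n\|\mu^n\|_2^{1/n}$ by \cite[Corollary~5.2]{GK}, and it equals $|X|$
exactly when $\rho(\mu)=1$, because
$\|\nu\|_\infty\le\|\nu\|_2\le\|\nu\|_\infty^{1/2}$ for every probability measure
$\nu$.
\end{remark}

\section{The Degree of an Element}

In this section we measure how far a left reversible semigroup is from satisfying
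the Klawe condition.

\begin{definition}
The \emph{left indegree} $b_S(s)$ of $s\in S^1$ is the supremum of the sizes of its
fibres. We say that $S$ has \emph{bounded left indegree} if $b_S(s)<\infty$ for each
$s$. If $S$ is left reversible, the \emph{degree} of $s$ is $d(s)=b_{T(S)}([s])$.
\end{definition}

\begin{proposition}\label{prop_degree}
Let $S$ be left reversible, $s\in S$ and $k\ge1$. Then $d(s)\le k$ if and only if
whenever $x_0,\dots,x_k\in S$ satisfy $sx_0=\dots=sx_k$, there are $i\ne j$ and
$t\in S$ with $x_it=x_jt$. Hence $d(s)\le b_S(s)$, and $S$ satisfies the Klawe
condition if and only if every element has degree $1$.
\end{proposition}

\begin{proof}
If $d(s)\le k$ and $sx_0=\dots=sx_k$, then the classes $[x_i]$ lie in one fibre of
$[s]$, so two of them coincide. If $d(s)>k$, there are pairwise inequivalent
$y_0,\dots,y_k\in S^1$ such that the $sy_i$ are all equivalent. By \eqref{eq_merge}
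there is $t\in S$ such that the $sy_it$ are all equal. The elements $x_i=y_it$ lie in
$S$ and are still pairwise inequivalent, so the stated condition fails. The last two
assertions follow at once.
\end{proof}

Left indegree is in general only submultiplicative, as one sees from an idempotent
whose left translation is not injective. The degree behaves better, and this is the
fact on which the next section rests.

\begin{proposition}\label{prop_mult}
If $S$ is left reversible then $d(st)=d(s)d(t)$ for all $s,t\in S^1$. In particular,
if the elements of some generating set have finite degree then all elements do.
\end{proposition}

\begin{proof}
We work in $T=T(S)$ and omit the brackets. Each fibre of $st$ is a union of at most
$d(s)$ fibres of $t$, so $d(st)\le d(s)d(t)$.

Conversely, let $A,B\subseteq T$ be finite sets with $sA=\{p\}$ and $tB=\{q\}$. There
is $r\in T$ with $Ar\subseteq qT$. To find it, deal with the elements of $A$ in turn:
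given the current $r$ and the next element $a$, use left reversibility to choose $r'$
with $arr'\in qT$, and replace $r$ by $rr'$. Now write $ar=qc_a$ for $a\in A$. For all
$a\in A$ and $b\in B$ we have
\[
st(bc_a)=sqc_a=sar=pr.
\]
If $bc_a=b'c_{a'}$ then multiplying on the left by $t$ gives $ar=a'r$. Right
cancellativity yields first $a=a'$ and then $b=b'$. Thus $st$ has a fibre with at
least $|A||B|$ elements, and $d(st)\ge d(s)d(t)$.
\end{proof}

\section{Degree and the Spectral Radius of a Random Walk}

In this section we prove our version of Kesten's Theorem. All $\ell_2$-spaces are
complex, and $r(\cdot)$ denotes spectral radius.

Let $T$ be any monoid of bounded left indegree. For $s\in T$ and $\xi\in\ell_2(T)$ put
\[
(L_s\xi)(z)=\sum_{sx=z}\xi(x),\qquad V_s=b_T(s)^{-1/2}L_s.
\]
Then $L_sL_t=L_{st}$. The Cauchy--Schwarz inequality, applied in each fibre, gives the
pointwise bound
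\begin{equation}\label{eq_cs}
|V_s\xi|^2\le s\,|\xi|^2 ,
\end{equation}
with equality if $\xi$ is constant on each fibre of $s$ and vanishes on those with
fewer than $b_T(s)$ elements. Hence $\|V_s\|=1$. For a probability measure $\mu$ we set
$V_\mu=\sum_s\mu(s)V_s$, so that $\|V_\mu\|\le1$. We shall use the standard inequalities
\begin{equation}\label{eq_hell}
\|\sqrt\alpha-\sqrt\beta\|_2^2\ \le\ \|\alpha-\beta\|_1\ \le\ 2\|\sqrt\alpha-\sqrt\beta\|_2
\end{equation}
for probability measures $\alpha$ and $\beta$.

Part (i) of the next lemma adapts the classical argument with almost invariant
vectors, which for cancellative actions goes back to Day \cite{Day64}.

\begin{lemma}\label{lem_spectral}
Let $T$ be a monoid of bounded left indegree with a generating measure $\mu$.
\begin{itemize}
\item[(i)] If $r(V_\mu)=1$ then $T$ is left amenable.
\item[(ii)] If $b_T(st)=b_T(s)b_T(t)$ for all $s,t\in T$, then $r(V_\mu)\ge\rho(\mu)$.
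\item[(iii)] If $T$ is right cancellative and left amenable then $r(V_\mu)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A spectral value of modulus $1$ lies on the boundary of the spectrum, so it is an
approximate eigenvalue. Hence there are unit vectors $\eta_n$ with
$|\langle V_\mu\eta_n,\eta_n\rangle|\to1$. Put $\nu_n=|\eta_n|^2$. The operators $V_s$
have non-negative matrix entries, so by \eqref{eq_cs}
\[
|\langle V_\mu\eta_n,\eta_n\rangle|
\le\sum_s\mu(s)\langle V_s|\eta_n|,|\eta_n|\rangle
\le\sum_s\mu(s)\langle\sqrt{s\nu_n},\sqrt{\nu_n}\rangle .
\]
Each inner product on the right is at most $1$, so it must tend to $1$ whenever
$\mu(s)>0$. For such $s$ we obtain $\|s\nu_n-\nu_n\|_1\to0$ from \eqref{eq_hell}, and
Day's criterion applies.

(ii) Here $V_sV_t=V_{st}$, so $V_\mu^n=\sum_s\mu^n(s)V_s$. All the summands have
non-negative entries, and therefore $\|V_\mu^n\|\ge\mu^n(s)\|V_s\|=\mu^n(s)$ for every
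$s$. Now apply the spectral radius formula.

(iii) Since $T$ is countable, there are $\nu_n\in\Prob(T)$ with
$\|x\nu_n-\nu_n\|_1\to0$ for every $x\in T$. Fix $s\in T$, let $b=b_T(s)$, and choose a
fibre $\{x_1,\dots,x_b\}$ of $s$ of size $b$. Put
\[
\theta_n=\frac1b\sum_{i=1}^bx_i\nu_n=\sum_{z\in T}\nu_n(z)\,\frac1b\sum_{i=1}^bx_iz .
\]
For each $z$, the elements $x_1z,\dots,x_bz$ are distinct by right cancellativity. They
lie in a single fibre of $s$, and so they make up the whole of it. Thus $\theta_n$ is a
convex combination of uniform measures on fibres of size $b$, and the case of equality
in \eqref{eq_cs} gives $V_s\sqrt{\theta_n}=\sqrt{s\theta_n}$. Both
$\|\theta_n-\nu_n\|_1$ and $\|s\theta_n-\nu_n\|_1$ tend to $0$, so by \eqref{eq_hell}
\[
\|V_s\sqrt{\nu_n}-\sqrt{\nu_n}\|_2
\le\|\sqrt{\nu_n}-\sqrt{\theta_n}\|_2+\|\sqrt{s\theta_n}-\sqrt{\nu_n}\|_2\longrightarrow0 .
\]
This holds for every $s$, so $\|V_\mu\sqrt{\nu_n}-\sqrt{\nu_n}\|_2\to0$ by dominated
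convergence. Hence $1$ lies in the spectrum of the contraction $V_\mu$.
\end{proof}

\begin{theorem}\label{thm_kesten}
Let $S$ be a left reversible semigroup generated by elements of finite degree, and let
$\mu$ be any generating measure. Then the operator
\[
V=\sum_{s\in S^1}\frac{\mu(s)}{\sqrt{d(s)}}\,L_{[s]}\qquad\text{on }\ell_2(T(S))
\]
satisfies $\rho(\mu)\le r(V)\le1$. Moreover, $r(V)=1$ if and only if $S$ is left
amenable.
\end{theorem}

\begin{proof}
The monoid $T=T(S)$ is right cancellative, and by Proposition~\ref{prop_mult} the
function $b_T$ is finite and multiplicative. We have $V=V_{\mu'}$, where $\mu'$ is the
image of $\mu$ in $T$, and $\rho(\mu)\le\rho(\mu')$. Since $S$ is left amenable exactly
when $T$ is, the result follows from the three parts of Lemma~\ref{lem_spectral}.
\end{proof}

\begin{corollary}\label{cor_finite}
Let $S$ be a left reversible semigroup of maximal global cogrowth with respect to some
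generating measure. If $S$ is generated by elements of finite degree, and in particular
if $S$ has bounded left indegree, then $S$ is left amenable.
\end{corollary}

By Proposition~\ref{prop_degree}, the case in which all degrees are $1$ contains
\cite[Theorem~6.12]{GK}.

We now restate the theorem for a finite choice of generators $X$. The \emph{left Markov
operator} of $S$ is $M_S=|X|^{-1}\sum_{x\in X}L_{\ol{x}}$. It is defined on $\ell_2(S^1)$
if and only if $S$ has bounded left indegree, by the dual of
\cite[Proposition~5.5]{GK}.

\begin{corollary}\label{cor_markov}
Let $S$ be left reversible with a finite choice of generators $X$, and suppose that
\[
D=\frac1{|X|}\sum_{x\in X}\sqrt{d(\ol{x})}
\]
is finite, as is the case whenever $M_S$ is defined. Let $T=T(S)$.
\begin{itemize}
\item[(i)] We have $r(M_T)\le D$, with equality if and only if $S$ is left amenable.
\item[(ii)] If $S$ is left amenable and $M_S$ is defined, then $r(M_S)\ge D$.
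\end{itemize}
Moreover $D\ge1$, with equality if and only if $S$ satisfies the Klawe condition.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm_kesten} to the generating measure
$\mu=(D|X|)^{-1}\sum_x\sqrt{d(\ol{x})}\,\ol{x}$. Then $M_T=DV$, which proves (i).

For (ii) it suffices to show that $\|M_T^n\|\le\|M_S^n\|$ for all $n$. Let
$\xi\in\ell_2(T)$ have finite support, and let $A\subseteq S^1$ consist of one
representative of each class in that support. Choose $t$ as in \eqref{eq_merge} for
$F=A\cup\{\ol{w}a\mid w\in X^n,\ a\in A\}$, and put $\xi'=\sum_{a\in A}\xi([a])\,at$. By
the choice of $t$ we have $\|\xi'\|_2=\|\xi\|_2$ and
$\|M_S^n\xi'\|_2=\|M_T^n\xi\|_2$, as required.

The last assertion follows from Propositions~\ref{prop_degree} and~\ref{prop_mult}.
\end{proof}

Part (ii) improves the bound of \cite[Theorem~6.1]{GK} whenever the Klawe condition
fails. In part (i) it is necessary to pass to $T$, even when $D=1$. The following example
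shows this, and so answers a question raised in \cite[Section~7]{GK}.

\begin{example}
Let $G$ be the free group on $a$ and $b$. Let $S$ consist of the pairs $(A,g)$ with
$A\subseteq G$ finite and $g\in G$, multiplied by $(A,g)(B,h)=(A\cup gB,gh)$. This is an
inverse monoid. It is left reversible with $T(S)=G$, so it satisfies the Klawe condition
and is not left amenable. We have $b_S(A,g)=2^{|A|}$, so the element $s=(\{1\},a)$
satisfies $\|L_s^n\|=2^{n/2}$. Let $X$ have four letters representing
$(\emptyset,a^{\pm1})$ and $(\emptyset,b^{\pm1})$, and twelve representing $s$. Then
$M_S\ge\frac34L_s$ entrywise, so $r(M_S)\ge\frac34\sqrt2>1$.
\end{example}

\section{Cogrowth and the Averaged Klawe Condition}

In this section we drop all assumptions about degrees and reversibility, and characterise
left amenability among semigroups of maximal global cogrowth. The Klawe condition asks
that a collapse caused by left multiplication be reproduced by right multiplication by an
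element. We ask only that it be reproduced approximately, and we allow a probability
measure in place of the element.

\begin{definition}
An element $a\in S$ satisfies the \emph{averaged Klawe condition} if, for all
$f\in\mathbb{R}S$,
\[
af=0\quad\Longrightarrow\quad\inf_{\nu\in\Prob(S)}\|f\nu\|_1=0 .
\]
\end{definition}

\begin{lemma}\label{lem_averaged}
If $S$ satisfies the Klawe condition or is left amenable, then every element of $S$
satisfies the averaged Klawe condition.
\end{lemma}

\begin{proof}
Suppose $af=0$ and $f\ne0$. Then the support of $f$ contains distinct $x$ and $y$ with
$ax=ay$. Under the Klawe condition we have $xt=yt$ for some $t$. Now $ft$ has smaller
support than $f$, and $a(ft)=0$. By induction $fu=0$ for some $u\in S$.

For the other case, note that $af=0$ forces $\sum_xf(x)=0$. Hence
$f\nu=\sum_xf(x)(x\nu-\nu)$, which can be made arbitrarily small by \eqref{eq_day}.
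\end{proof}

Amenability has long been studied through the functions $f$ for which
$\inf_\nu\|f\nu\|_1=0$; see Wong \cite{Wong} and Emerson \cite{Emerson}. Here we use such
functions to produce a left cancellative quotient, which takes the place of $T(S)$.

\begin{proposition}\label{prop_quotient}
Suppose that $S^1$ is generated as a monoid by elements of $S$ satisfying the averaged
Klawe condition. Then $S^1$ has a left cancellative quotient $C$ which is left amenable if
and only if $S$ is.
\end{proposition}

\begin{proof}
Write $\Prob=\Prob(S^1)$, and let
\[
N=\Bigl\{f\in\mathbb{R}S^1\ \Bigm|\ \inf_{\nu\in\Prob}\|f\alpha\nu\|_1=0
\text{ for every }\alpha\in\Prob\Bigr\}.
\]
If $f\in N$, $s\in S^1$ and $\alpha\in\Prob$, then $sf$ and $f\alpha$ belong to $N$. We make
two observations.
\begin{itemize}
\item[(1)] Given $f_1,\dots,f_k\in N$ and $\epsilon>0$, there is one $\nu\in\Prob$ with
$\|f_i\nu\|_1<\epsilon$ for all $i$. Indeed, choose $\nu_1,\dots,\nu_k$ in turn so that
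$\|f_i\nu_1\cdots\nu_i\|_1<\epsilon$, and take $\nu=\nu_1\cdots\nu_k$.
\item[(2)] Let $\varphi$ be any map defined on $S^1$, and let $\varphi_*$ denote summation
over its fibres. Every $f\in\mathbb{R}S^1$ can be written as $f=g+h$, where
$\|g\|_1=\|\varphi_*f\|_1$ and $h$ is a linear combination of differences $x-y$ with
$\varphi(x)=\varphi(y)$. Indeed, obtain $g$ by moving all the mass of $f$ in each fibre to
one point of that fibre.
\end{itemize}
Applying (1) to elements of the form $f_i\alpha$ shows that $N$ is a subspace, and hence an
ideal of $\mathbb{R}S^1$. The relation $x-y\in N$ is therefore a congruence on $S^1$. Let
$\pi:S^1\to C$ be the quotient map.

To prove that $C$ is left cancellative, it is enough to show that $af\in N$ implies $f\in N$
when $a$ is one of the given generators. Let $\alpha\in\Prob$ and $\epsilon>0$, and choose
$\nu_1\in\Prob$ with $\|af\alpha\nu_1\|_1<\epsilon$. By (2), applied to left translation by
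$a$, we have $f\alpha\nu_1=g+h$ with $\|g\|_1<\epsilon$ and $ah=0$. Fix $t\in S$. Then
$ht\in\mathbb{R}S$ and $a(ht)=0$, so there is $\nu_2\in\Prob$ with $\|ht\nu_2\|_1<\epsilon$.
Thus $\|f\alpha\nu_1t\nu_2\|_1<2\epsilon$, and $f\in N$.

If $S$ is left amenable then so is $C$. Conversely, suppose that $C$ is left amenable, and let
$H\subseteq S$ be finite and $\epsilon>0$. Lifting a measure given by Day's criterion, we find
$\alpha\in\Prob$ with $\|\pi_*(s\alpha-\alpha)\|_1<\epsilon$ for all $s\in H$. By (2) we have
$s\alpha-\alpha=g_s+h_s$ with $\|g_s\|_1<\epsilon$ and $h_s\in N$. By (1) there is
$\nu\in\Prob$ with $\|h_s\nu\|_1<\epsilon$ for all $s\in H$. Then
$\|s\alpha\nu-\alpha\nu\|_1<2\epsilon$ for all $s\in H$, so $S$ is left amenable.
\end{proof}

\begin{theorem}\label{thm_exact}
Let $S$ be a semigroup of maximal global cogrowth with respect to some generating measure. Then
the following are equivalent:
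\begin{itemize}
\item[(i)] $S$ is left amenable;
\item[(ii)] every element of $S$ satisfies the averaged Klawe condition;
\item[(iii)] $S$ is generated by elements satisfying the averaged Klawe condition.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_averaged}, (i) implies (ii), and clearly (ii) implies (iii). Assume (iii), let
$C$ be as in Proposition~\ref{prop_quotient}, and let $\mu$ be the image in $C$ of the given
measure, so that $\rho(\mu)=1$. As $C$ is left cancellative, $b_C$ is identically $1$.
Lemma~\ref{lem_spectral}(ii) gives $r(V_\mu)=1$, so $C$ is left amenable by
Lemma~\ref{lem_spectral}(i). Hence so is $S$.
\end{proof}

\begin{corollary}\label{cor_klawe}
A semigroup which satisfies the Klawe condition and has maximal global cogrowth with respect to
some generating measure is left amenable. It is therefore left reversible and satisfies the left
strong F\o lner condition.
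\end{corollary}

Besides removing left reversibility and finite generation from \cite[Theorem~6.12]{GK}, this
imposes the Klawe condition on $S$ rather than $S^1$, which settles the point raised in
\cite[Remark~6.13]{GK}.

\section{Maximal Cogrowth without Amenability}

In this section we show that left reversibility cannot replace the hypotheses used above, and
that Corollary~\ref{cor_finite} does reach beyond the Klawe condition. Both facts come from one
construction.

Let a monoid $P$ act on a group $U$ by endomorphisms, with the identity acting trivially. The
semidirect product $S=U\rtimes P$ has multiplication $(u,p)(v,q)=(u\,p(v),pq)$. We regard $U$ and
$P$ as submonoids of $S$, so that $(u,p)=up$ and $pv=p(v)p$. If $P$ is right cancellative then so
is $S$. If each element of $P$ acts surjectively then
\begin{equation}\label{eq_ideal}
(u,p)S=U\times pP,
\end{equation}
so $S$ is left reversible when $P$ is. The use of surjective, non-injective endomorphisms to
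separate the two cancellation laws in this way is due to Klawe \cite{Klawe}; see also
\cite{Takahashi}. Our task is to obtain maximal cogrowth as well.

As for lamplighter groups \cite{KV}, we shall keep the random walk concentrated by limiting the
number of ``lamps'' which it can switch. The obstacle is a non-invertible generator $\sigma$,
which keeps driving the walk towards new lamps. We therefore use two families of lamps, and steer
the walk through the $N^2$ cells of a square array. The lamps of the first family will depend only
on the row and those of the second only on the column, so that only $O(N)$ lamps are met.

Given a finite choice of generators for a monoid, let $\len(s)$ be the length of a shortest word
representing $s$.

\begin{proposition}\label{prop_array}
Let $S=U\rtimes P$ have a finite choice of generators $X$, and put $\mu=\mu_X$. Let $\sigma\in P$
commute with a unit $\tau\in P$, and suppose that:
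\begin{itemize}
\item[(a)] $U$ is generated by abelian subgroups $A$ and $B$ of exponent $2$, each of which is
mapped into itself by $P$;
\item[(b)] $\sigma\tau^{-1}$ fixes $A$ pointwise, and $\sigma$ fixes $B$ pointwise;
\item[(c)] for all $a\in A$ and $b\in B$, the element $\sigma^M(a)$ commutes with $b$ for all
sufficiently large $M$;
\item[(d)] $\len(\tau^n)=o(|n|)$ as $n\to\pm\infty$;
\item[(e)] for every $\epsilon>0$ there are integers $k\ge1$ and $m\ge0$ such that
$\mu^k(U\sigma^m)\ge\exp(-\epsilon k)$ and $\len(\tau^{-m})\le\epsilon k$.
\end{itemize}
Then
\[
\limsup_{n\to\infty}\ \max_{0\le r\le n^2}\ \mu^n(\sigma^r)^{1/n}=1 .
\]
In particular, $S$ has maximal global cogrowth with respect to $X$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$, and take $k$ and $m$ from (e). Only finitely many $u\in U$ satisfy
$\mu^k(u\sigma^m)>0$. By (a) they all lie in $\langle A_0,B_0\rangle$ for some finite subgroups
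$A_0\le A$ and $B_0\le B$. By (c) we may fix $M$ such that $A_1=\sigma^M(A_0)$ commutes elementwise
with $B_0=\sigma^M(B_0)$. In the estimates below these data are fixed, and $N\to\infty$.

For $0\le h\le N^2$ write $h=iN+j$ with $0\le j<N$, and put
\[
g_h=\sigma^{M+mh}\tau^{-mj}=\sigma^{M+miN}(\sigma\tau^{-1})^{mj}.
\]
Then $g_0=\sigma^M$ and $g_{N^2}=\sigma^r$, where $r=M+mN^2$. For $h<N^2$ we have
$g_{h+1}=g_h\sigma^mc_h$, where
\[
c_h=\begin{cases}\tau^{-m}&\text{if }j<N-1,\\ \tau^{m(N-1)}&\text{if }j=N-1.\end{cases}
\]
It follows by induction that for any $u_0,\dots,u_{N^2-1}\in U$,
\begin{equation}\label{eq_blocks}
\sigma^M\prod_{h=0}^{N^2-1}(u_h\sigma^mc_h)=\Bigl(\prod_{h=0}^{N^2-1}g_h(u_h)\Bigr)\sigma^r ,
\end{equation}
where the products are taken in increasing order of $h$.

By (b), $\sigma$ and $\tau$ act in the same way on $A$, and
\[
g_h(A_0)=\tau^{miN}(A_1),\qquad g_h(B_0)=\tau^{-mj}(B_0).
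\]
These two subgroups commute elementwise, because $g_h\in P\sigma^M$. Every pair $(i,j)$ with
$0\le i,j<N$ arises from some $h<N^2$. Hence the $2N$ subgroups $\tau^{miN}(A_1)$ and
$\tau^{-mj}(B_0)$ generate an abelian group $W$, and
\[
|W|\le(|A_0||B_0|)^N=\exp(O(N)).
\]
Every $w\in W$ can be written as
\[
w=(a_0\tau^{mN})\cdots(a_{N-1}\tau^{mN})\,\tau^{-mN^2}\,
(b_0\tau^{-m})\cdots(b_{N-1}\tau^{-m})\,\tau^{mN}
\]
with $a_i\in A_1$ and $b_j\in B_0$. By (d), therefore, $\len(w)=o(N^2)$ uniformly in $w\in W$.

Fix shortest words for $\sigma^M$ and for each $c_h$. By (d) and (e), their total length $q$
satisfies
\[
q\le\len(\sigma^M)+N^2\len(\tau^{-m})+N\len(\tau^{m(N-1)})\le\epsilon kN^2+o(N^2).
\]
Consider the words of length $kN^2+q$ which begin with the fixed word for $\sigma^M$ and continue,
for each $h<N^2$ in turn, with any word of length $k$ representing an element of $U\sigma^m$ followed
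by the fixed word for $c_h$. By \eqref{eq_blocks} they all represent elements of $W\sigma^r$. Thus
\[
\mu^{kN^2+q}(W\sigma^r)\ge\exp(-\epsilon kN^2)\,|X|^{-q}.
\]
Choose $w\in W$ so that $w\sigma^r$ carries at least the fraction $1/|W|$ of this mass, and prefix a
shortest word for $w^{-1}$. With $n=kN^2+q+\len(w^{-1})$ we obtain
\begin{align*}
\mu^n(\sigma^r)&\ge|W|^{-1}\exp(-\epsilon kN^2)\,|X|^{-q-\len(w^{-1})}\\
&\ge\exp\bigl(-\epsilon(1+\log|X|)kN^2-o(N^2)\bigr).
\end{align*}
Since $n\ge kN^2$, for all large $N$ we have $r\le n^2$ and
$\mu^n(\sigma^r)^{1/n}\ge\exp(-\epsilon(2+\log|X|))$. As $\epsilon$ was arbitrary, the result follows.
\end{proof}

In our first application $U$ is a group of partially commuting lamps, of the kind which appears in
presentations of wreath products \cite{Cornulier}.

\begin{theorem}\label{thm_counter}
There is a right cancellative, left reversible monoid which has maximal local cogrowth with respect to
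a finite choice of generators, but which does not satisfy the left F\o lner condition and so is not
left amenable.
\end{theorem}

\begin{proof}
\emph{The monoid.} Let $\mathbb{D}=\mathbb{Z}[1/2]$. Let $P$ be the set of triples $[p,q,e]$ with
$p,q\in\mathbb{D}$, $e\in\mathbb{Z}$ and $p+q\ge0$, multiplied by
\[
[p,q,e][p',q',e']=[p+2^ep',\ q+2^eq',\ e+e'].
\]
This is a submonoid of the group $\mathbb{D}^2\rtimes\mathbb{Z}$. We have
\begin{equation}\label{eq_chain}
[p,q,e]P=\{[p',q',e']\mid p'+q'\ge p+q\},
\end{equation}
so $P$ is left reversible. For $t\in\mathbb{D}$ put $\tau^t=[t,-t,0]$ and, if $t\ge0$,
$\sigma^t=[t,0,0]$. Let $\sigma=\sigma^1$, $\tau=\tau^1$ and $\delta=[0,0,1]$. Then
\[
\delta\sigma^t\delta^{-1}=\sigma^{2t},\qquad\delta\tau^t\delta^{-1}=\tau^{2t},\qquad
[p,q,e]=\sigma^{p+q}\tau^{-q}\delta^e ,
\]
so $\sigma$, $\tau^{\pm1}$ and $\delta^{\pm1}$ generate $P$.

Let $U$ be the group with generators $a_y$ and $b_z$, for $y,z\in\mathbb{D}$, and defining relations
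\[
a_y^2=b_z^2=1,\qquad a_ya_{y'}=a_{y'}a_y,\qquad b_zb_{z'}=b_{z'}b_z
\]
for all indices, together with
\[
a_yb_z=b_za_y\qquad\text{whenever }y+z>0 .
\]
Let $[p,q,e]$ act by $a_y\mapsto a_{2^ey+p}$ and $b_z\mapsto b_{2^ez+q}$. This respects the relations,
because $y+z>0$ implies $2^e(y+z)+p+q>0$. We obtain an action of $P$ on $U$ by surjective
endomorphisms. Hence $S=U\rtimes P$ is right cancellative and left reversible. Since
$a_y=\tau^ya_0\tau^{-y}$ and $b_z=\tau^{-z}b_0\tau^z$, it is generated by
\[
X=\{1,\ a_0,\ b_0,\ \sigma,\ \tau,\ \tau^{-1},\ \delta,\ \delta^{-1}\}.
\]

\emph{Failure of the F\o lner condition.} Killing all the generators of $U$ except $a_0$, $b_0$ and
$b_{-1}$ leaves the free product $C_2*(C_2\times C_2)$, which has a non-abelian free subgroup. So $U$ is
not amenable. Suppose that $F\subseteq S$ is finite and non-empty, and that $u\in U$ satisfies
$|uF\setminus F|\le\epsilon|F|$. As $u$ is a unit, it moves the uniform measure on $F$ by at most
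$2\epsilon$ in $\ell_1$-norm. The projection $(v,p)\mapsto v$ commutes with left multiplication by $u$,
so the same holds for the image of this measure in $U$. The left F\o lner condition for $S$ would thus
make $U$ amenable, by Day's criterion. Hence that condition fails.

\emph{The hypotheses of Proposition~\ref{prop_array}.} Let $A$ and $B$ be generated by the $a_y$ and the
$b_z$ respectively, and let $\mu=\mu_X$. Conditions (a) and (b) are immediate, since
$\sigma\tau^{-1}=[0,1,0]$. Condition (c) holds because $\sigma^M(a_y)=a_{y+M}$.

If an integer $c$ has binary expansion $\sum_{i<J}c_i2^i$, then
\[
\sigma^c=\sigma^{c_0}\delta\sigma^{c_1}\delta\cdots\delta\sigma^{c_{J-1}}\delta^{-(J-1)},
\]
and likewise with $\tau$ or $\tau^{-1}$ in place of $\sigma$. Conjugating by a power of $\delta$, we find
that for integers $L\ge0$ and $0\le c<2^J$,
\begin{equation}\label{eq_length}
\len(\sigma^{c/2^L}),\ \len(\tau^{\pm c/2^L})\ \le\ 3J+2L .
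\end{equation}
In particular (d) holds.

For (e), let $l$ be large, and put $L=\lceil2\sqrt l\,\rceil$ and $m=l2^L$. Choose a word of length $l$
uniformly at random. The exponent sums of $\delta$ in its prefixes form a symmetric random walk with
steps in $\{-1,0,1\}$. By Kolmogorov's inequality, they all lie in $[-L,L]$ with probability at least
$1-l/L^2\ge3/4$. When they do, the image $[p,q,e]$ of the word in $P$ satisfies
\[
|e|\le L,\qquad p,q\in2^{-L}\mathbb{Z},\qquad|q|\le m,\qquad0\le p+q\le m .
\]
There are at most $(2L+1)(2l4^L+1)^2=\exp(O(\sqrt l))$ such triples, so one of them, say $g=[p,q,e]$, has
$\mu^l(Ug)\ge\exp(-O(\sqrt l))$. The element $g'=\delta^{-e}\tau^q\sigma^{m-p-q}$ satisfies
$gg'=\sigma^m$. By \eqref{eq_length}, both $\len(g')$ and $\len(\tau^{-m})$ are $O(\sqrt l)$. With
$k=l+\len(g')$ we therefore have
\[
\mu^k(U\sigma^m)\ge\mu^l(Ug)\,|X|^{-\len(g')}\ge\exp(-O(\sqrt l)).
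\]
Since $k\ge l$, condition (e) follows on taking $l$ large enough.

\emph{Local cogrowth.} Let $0\le r\le n^2$, and let $J$ be least with $2^J>n^2$. Then
\[
\delta^{-J}\cdot\sigma^r\cdot\sigma^{2^J-r}\delta^J=\sigma .
\]
By \eqref{eq_length}, the two outer factors have total length $n'=O(\log n)$. Thus
$\mu^{n+n'}(\sigma)\ge|X|^{-n'}\mu^n(\sigma^r)$. Proposition~\ref{prop_array} now gives
$\limsup_n\mu^n(\sigma)^{1/n}=1$, so $S$ has maximal local cogrowth at $\sigma$.
\end{proof}

\begin{remark}\label{rem_gap}
Theorem~6.5 of \cite{GK} asserts that a finitely generated left reversible semigroup of maximal global
cogrowth is left amenable if its maximum right cancellative quotient has a minimal ideal. Theorem~6.7, on
local cogrowth, is deduced from it. The proof of Theorem~6.5 infers that the minimal ideal, being simple
and right cancellative, is completely simple. That inference requires an idempotent, and there need not be
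one, as is known from Andersen's semigroup of affine maps (see the exercises to \cite[Section~2.1]{CP}).

This is exactly what happens in our monoid $S$, which is its own maximum right cancellative quotient. The
elements $(u,[p,q,e])$ with $p+q>0$ form an ideal $I$. If $s,t\in I$, then \eqref{eq_ideal} and
\eqref{eq_chain} give $t\in\delta^{-j}sS$ for large $j$, so $I$ is minimal. But the only idempotent of a
right cancellative monoid is its identity, which is not in $I$.

Both theorems, and also \cite[Conjecture~6.9]{GK}, become true when the generators are assumed to have
finite degree, by Corollary~\ref{cor_finite}. In particular, the application to inverse semigroups in
\cite[Corollary~6.6]{GK} remains valid.
\end{remark}

We next show that in Corollary~\ref{cor_finite} one cannot weaken bounded left indegree to finiteness of
all the fibres.

\begin{corollary}\label{cor_graded}
There is a finitely generated, right cancellative, left reversible monoid of maximal global cogrowth which
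is not left amenable, and in which every left translation is finite-to-one.
\end{corollary}

\begin{proof}
Take $S$, $X$ and $\mu$ from the proof of Theorem~\ref{thm_counter}. Let $S'$ be the submonoid of
$S\times\mathbb{Z}$ generated by $X'=\{(x,1)\mid x\in X\}$. It is right cancellative, and since $1\in X$ we
have $S'=\{(s,n)\mid n\ge\len(s)\}$. Given $(s,i),(t,j)\in S'$, choose $u,v\in S$ with $su=tv$. Then
$(s,i)(u,n-i)=(t,j)(v,n-j)$ in $S'$ for large $n$, so $S'$ is left reversible. Only finitely many elements
have a given second coordinate, so left translations are finite-to-one. Since
$\mu_{X'}^n(\sigma,n)=\mu^n(\sigma)$, the global cogrowth is maximal. Finally $S'$ maps onto $S$, so it is
not left amenable.
\end{proof}

Our second application of Proposition~\ref{prop_array} uses lamps with central commutators, in the manner
of Hall \cite{Hall}. It shows that maximal global cogrowth, left reversibility and bounded left indegree do
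not together force the Klawe condition.

\begin{example}\label{ex_heis}
Let $H=\langle x,y\rangle$ be the integer Heisenberg group, with central commutator $\tau=[x,y]$. Let $P$ be
the direct product of $H$ with the free monoid on one generator $\sigma$. Let $A$, $B$ and $Z$ be vector
spaces over $\mathbb{F}_2$ with bases $(a_g)_{g\in H}$, $(b_h)_{h\in H}$ and $(z_n)_{n\le0}$, and set
$z_n=0$ for $n>0$. Define a bilinear map $\omega:A\times B\to Z$ by $\omega(a_g,b_h)=z_n$ if $g=\tau^nh$,
and $\omega(a_g,b_h)=0$ if $g\notin\langle\tau\rangle h$. Let $U$ be the group on $A\times B\times Z$ with
\[
(a,b,z)(a',b',z')=(a+a',\ b+b',\ z+z'+\omega(a,b')).
\]
The commutator of $a\in A$ and $b\in B$ is $\omega(a,b)$, so $A$ and $B$ generate $U$. Let $H$ act by left
translation on the indices of the $a_g$ and $b_h$, and trivially on $Z$. Let $\sigma$ act by
\[
a_g\mapsto a_{\tau g},\qquad b_h\mapsto b_h,\qquad z_n\mapsto z_{n+1}.
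\]
Since $\tau$ is central, these linear maps are compatible with $\omega$ and define an action of $P$ on $U$ by
surjective endomorphisms. The kernel of $\sigma$ is $\{0,z_0\}$. Thus $S=U\rtimes P$ is right cancellative
and left reversible, and every fibre of $(u,h\sigma^n)$ has exactly $2^n$ elements. So $S$ has bounded left
indegree and $d(\sigma)=2$.

Take $X=\{a_1,b_1,\sigma,x^{\pm1},y^{\pm1}\}$ and $\mu=\mu_X$. Conditions (a)--(c) of
Proposition~\ref{prop_array} hold by construction. The identity $[x^i,y^j]=\tau^{ij}$ gives
$\len(\tau^n)=O(\sqrt{|n|})$, and hence (d). The image $\eta$ of $\mu$ in $H$ is symmetric, so for even $k$
\[
\eta^k(1)=\|\eta^{k/2}\|_2^2\ge|\operatorname{supp}\eta^{k/2}|^{-1}\ge k^{-O(1)},
\]
as $H$ has polynomial growth. Hence $\mu^k(U\sigma^m)\ge k^{-O(1)}$ for some $m$ with $0\le m\le k$. Since
$\len(\tau^{-m})=O(\sqrt k)$, condition (e) follows.

Therefore $S$ has maximal global cogrowth, and Corollary~\ref{cor_finite} applies to it. By
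Corollary~\ref{cor_markov}, its left Markov operator has spectral radius $(6+\sqrt2)/7$. On the other hand,
$S$ fails the Klawe condition, and hence also the left strong F\o lner condition. It has neither a minimal
ideal nor maximal local cogrowth, since it maps onto the free monoid on $\sigma$.
\end{example}

\section{Conclusions and Open Problems}

The table summarises what we have shown for a semigroup of maximal global cogrowth.

\begin{center}
\small
\begin{tabular}{lll}
\hline
Further hypothesis&Left amenable?&Reference\\
\hline
Klawe condition&yes&Corollary~\ref{cor_klawe}\\
left reversible, finite degrees&yes&Corollary~\ref{cor_finite}\\
averaged Klawe condition&yes, and conversely&Theorem~\ref{thm_exact}\\
left reversible, finite fibres&not always&Corollary~\ref{cor_graded}\\
left reversible, maximal local cogrowth&not always&Theorem~\ref{thm_counter}\\
\hline
\end{tabular}
\end{center}

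The cogrowth estimate behind our counterexamples uses infinitely many commutation relations between lamps,
which suggests the following.

\begin{question}
Is every finitely presented left reversible semigroup of maximal global cogrowth left amenable?
\end{question}

Our counterexamples have exponential growth. They therefore leave open the conjecture of Gray and Kambites
that some finitely generated left reversible semigroup of polynomial growth is not left amenable
\cite[Conjecture~4.6]{GKgeom}. Subexponential growth implies maximal global cogrowth
\cite[Theorem~4.10]{GK}, so by Corollary~\ref{cor_finite} such a semigroup would need a generator of
infinite degree. A negative answer to the next question would thus disprove the conjecture.

\begin{question}
Can a finitely generated left reversible semigroup of polynomial growth have an element of infinite degree?
\end{question}

\end{document}
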